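\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,slashed,cite}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\cF}{{\cal F}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cL}{{\cal L}}
\newcommand{\ve}{\varepsilon}
\newcommand{\tve}{\tilde\varepsilon}
\newcommand{\tS}{\tilde\Sigma}
\newcommand{\tD}{\tilde D}
\newcommand{\hR}{\hat R}
\newcommand{\dd}{{\rm d}}
\newcommand{\inn}{\!\cdot\!}
\begin{document}

\begin{center}
{\bf\Large Couplings of four Ramond-Ramond fields and one NSNS field in type II superstring theory to all orders in $\alpha'$}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The sphere-level couplings of four RR fields are known to all orders in $\alpha'$ in the quartic approximation, while their nonlinear completion is known at order $\alpha'^3$. In this paper we find all couplings of four RR field strengths to one graviton, B-field or dilaton, to all orders in $\alpha'$. A single covariant formula covers type IIA and type IIB, all ranks including the self-dual five-form, and both the P-even and the P-odd terms. It contains two form factors. One is the regular part of a sphere integral, and the other is shown to be the four-dimensional two-loop kite integral. We evaluate them through order $\alpha'^5$, which gives the twelve-derivative couplings in terms of explicit polynomials.
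\end{abstract}

\section{Introduction}

The massive modes of the type II superstring correct supergravity by an infinite series of higher-derivative terms. At sphere level the series starts at order $\zeta(3)\alpha'^3$ \cite{GW} and continues at order $\zeta(5)\alpha'^5$. To use these corrections in a background with RR flux, one needs the couplings of the RR fields to each other and to the curvature.

The quartic couplings follow from the four-point amplitude. In units where $\alpha'=2$, it is the supergravity amplitude multiplied by
\begin{equation}
V(s,t)=\frac{\Gamma(1+s)\Gamma(1+t)\Gamma(1-s-t)}{\Gamma(1-s)\Gamma(1-t)\Gamma(1+s+t)}\equiv 1+st(s+t)\,g(s,t),\label{V}
\end{equation}
where $s=p_1\inn p_2$, $t=p_2\inn p_3$ and
\begin{equation}
g(s,t)=2\zeta(3)+2\zeta(5)(s^2+st+t^2)+\cdots.
\end{equation}
Policastro and Tsimpis wrote the quartic action to all orders in $\alpha'$ in terms of gamma-matrix traces \cite{PT}. Bakhtiarizadeh and Garousi extracted the tensor form of the four-RR terms at order $\alpha'^3$ from supergravity amplitudes, and matched their P-even part to string theory \cite{BG}.

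At order $\alpha'^3$ much more is now known. Five-field terms have been derived from amplitudes \cite{LM}, and the NSNS sector has been completed by T-duality \cite{Gar}. Recently Herderschee, Ivo, Lin and Wang obtained the entire bosonic action at this order by computer algebra, as a list of order $10^5$ monomials \cite{HILW}. At higher orders the expansion of the five-point amplitude is well understood \cite{SS}, and its consequences for $D^{2k}R^5$ interactions and for S-duality have been studied \cite{five}. We are not aware, however, of a determination of the couplings of four RR field strengths to a fifth field beyond eight derivatives. The closest all-order result is the five-gluon action of the open superstring, due to Barreiro and Medina \cite{BM}.

In this paper we determine these couplings to all orders. The action is given in \eqref{action}, its form factors in \eqref{wdef} and \eqref{kite}, and their values at order $\alpha'^5$ in \eqref{w5} and \eqref{Iexp}. As in \cite{BM,LM}, the method is to subtract the exchange diagrams from the string amplitude. This can be done in closed form here because the NSNS state acts on each RR state through one factorized operator, both in field theory and on the world-sheet. The quartic part of the action is equivalent to that of \cite{PT}. Its eight-derivative part is a short form of one sector of \cite{HILW}, with which we have not made a term-by-term comparison. The new couplings are the five-field terms at order $\alpha'^5$ and above. We do not consider terms with three or more NSNS fields, or with six or more fields.

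Section 2 constructs covariant couplings with undetermined form factors and calculates their five-point amplitude. Section 3 fixes the form factors from the sphere amplitude. Section 4 evaluates them through order $\alpha'^5$ and gives two checks. The appendices derive the supergravity solutions and the spinor identity used in section 2.

\section{Field theory amplitude}

We use the string frame, mostly plus signature and $\alpha'=2$. To restore $\alpha'$, multiply each term with $2N+2$ derivatives by $(\alpha'/2)^N$. Lagrangians are normalized by
\[
S=\frac1{2\kappa^2}\int \dd^{10}X\sqrt{-G}\,e^{-2\phi}(R+\cdots+\cL),
\]
and amplitudes are quoted without the factor $1/2\kappa^2$.

We describe the RR fields democratically \cite{dem,CSW}. Let $F=\sum_qF^{(q)}$, with $q=2,4,6,8$ in type IIA and $q=1,3,5,7,9$ in type IIB. It satisfies $(\dd-H\wedge)F=0$. Given an orthonormal coframe $\theta^\mu$, define
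\begin{equation}
\Gamma^\mu=\theta^\mu\!\wedge{}+\iota^\mu,\qquad \tilde\Gamma^\mu=\theta^\mu\!\wedge{}-\iota^\mu,\qquad
\Sigma^{\mu\nu}=\tfrac14\Gamma^{\mu\nu},\qquad \tS^{\mu\nu}=-\tfrac14\tilde\Gamma^{\mu\nu}.
\end{equation}
The duality relations, including the self-duality of $F^{(5)}$, read $\Gamma^0\cdots\Gamma^9F=\pm F$, where the sign is a choice of orientation. Thus $\cF=e^\phi F$ is a $16\times16$ bispinor $\cF^{AB}$, on whose left and right indices $\Sigma^{\mu\nu}$ and $\tS^{\mu\nu}$ act as $\frac14\gamma^{\mu\nu}$. The P-odd couplings appear when the duality relations are used to eliminate the dual forms.

The NSNS field equations are
\begin{equation}
R_{\mu\nu}+2\nabla_\mu\nabla_\nu\phi-\tfrac14H_{\mu\rho\sigma}H_\nu{}^{\rho\sigma}-\tfrac12e^{2\phi}\nabla^\rho(e^{-2\phi}H_{\rho\mu\nu})=\Theta_{\mu\nu},\label{eom}
\end{equation}
together with a dilaton equation that has no RR source. Here
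\begin{equation}
\Theta_{\mu\nu}=\frac14\sum_q\bigg[\frac{\cF^{(q)}_{\mu\cdots}\cF^{(q)\cdots}_\nu}{(q-1)!}-\frac{\cF^{(q)}_{\mu\nu\cdots}\cF^{(q-2)\cdots}}{(q-2)!}\bigg]
=(\gamma_\mu)_{AC}(\gamma_\nu)_{BD}\cF^{AB}\cF^{CD}.\label{Theta}
\end{equation}
The first expression is $-\frac18\langle\cF,\Gamma_\mu\tilde\Gamma_\nu\cF\rangle$ in the Hodge inner product. It is a vector under both Lorentz algebras, so it is proportional to the second expression, and the equality fixes the normalization of $\cF^{AB}$. We write $\Theta_{ij}$ for the associated symmetric bilinear form evaluated on $\cF_i$ and $\cF_j$.

On the RR fields we use the derivative
\begin{equation}
\nabla_\lambda=\partial_\lambda+\omega^-_{\lambda\mu\nu}\Sigma^{\mu\nu}+\omega^+_{\lambda\mu\nu}\tS^{\mu\nu},\qquad \omega^\pm=\omega\pm\tfrac12H,
\end{equation}
with the Levi-Civita connection on derivative indices. The curvature of $\omega^-$ is $\hR_{\mu\nu\rho\sigma}$, with the two-form indices last. In a product of fields, $P_i=-i\nabla$, $\Sigma_i$ and $\tS_i$ act on the $i$-th RR factor, and $P_0$ acts on the NSNS factor.

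The external states are spanned by the plane waves
\begin{equation}
\cF_i=u_i\otimes\tilde u_i\,e^{ip_i\cdot X},\qquad e_{\mu\nu}\equiv\delta G_{\mu\nu}+B_{\mu\nu}=\ve_\mu\tve_\nu\,e^{ip_0\cdot X},\qquad \phi=\tfrac14e^\mu{}_\mu,\label{waves}
\end{equation}
with commuting spinors obeying the Dirac equation and with transverse $\ve,\tve$. The NSNS wave includes the dilaton and leaves $\sqrt{-G}e^{-2\phi}$ unperturbed. Its curvature is $\hR_{\mu\nu\rho\sigma}=\frac12f_{\mu\nu}\tilde f_{\rho\sigma}$, where $f_{\mu\nu}=p_{0\mu}\ve_\nu-p_{0\nu}\ve_\mu$.

Set $s_{ij}=p_i\inn p_j$ and $x_i=s_{0i}$. As independent invariants we take $a=s_{12}$, $b=s_{23}$ and $x_1,x_2,x_3$. The others are $x_4=-x_1-x_2-x_3$ and
\begin{equation}
\begin{aligned}
c&=s_{34}=a+x_1+x_2,&\qquad m&=s_{13}=x_4-a-b,\\
d&=s_{14}=b+x_2+x_3,& n&=s_{24}=-x_2-a-b.
\end{aligned}\label{kin}
\end{equation}
In a Lagrangian, the independent invariants stand for the operators $P_i\inn P_j$.

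The left spinors have two independent contractions,
\[
T=(u_1\gamma^\mu u_2)(u_3\gamma_\mu u_4),\qquad T'=(u_2\gamma^\mu u_3)(u_1\gamma_\mu u_4),
\]
the third being $-T-T'$ by the Fierz identity. We need the following two contractions of four RR fields:
\begin{align}
U&=-\tfrac12(T\tilde T'+T'\tilde T)=\tfrac12(\Theta_{12}\inn\Theta_{34}+\Theta_{23}\inn\Theta_{14}-\Theta_{13}\inn\Theta_{24}),\label{U}\\
W&=T\tilde T'-T'\tilde T=-\tfrac23(\Sigma_1\inn\Sigma_2-\tS_1\inn\tS_2)\,\Theta_{23}\inn\Theta_{14}.\label{W}
\end{align}
For the last equality, note that $\Sigma_1^{\mu\nu}\Sigma_{2\mu\nu}$ equals $27/8$ on the vector bilinear of $u_1,u_2$ and $3/8$ on the three-form bilinear. It therefore maps $T'$ to $\frac38T'-\frac32T$. By \eqref{Theta}, both $U$ and $W$ are expressed directly in terms of forms.

The cubic vertices receive no corrections, so the five-point amplitude is linear in $\cL$. Its correction is the multilinear part of $\cL$ evaluated on the perturbative supergravity solution generated by \eqref{waves} \cite{BGi}. Only the field equations enter, and the self-duality of $F^{(5)}$ is built in. The required second-order solutions, derived in appendix A, are
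\begin{equation}
\cF^{(0i)}=\frac{D_i\tD_i}{2x_i}\,u_i\otimes\tilde u_i,\qquad
e^{(kl)}_{\mu\nu}=\frac{2}{s_{kl}}(u_k\gamma_\mu u_l)(\tilde u_k\gamma_\nu\tilde u_l),\label{second}
\end{equation}
where
\begin{equation}
D_i=\ve\inn p_i+f_{\mu\nu}\Sigma_i^{\mu\nu},\qquad \tD_i=\tve\inn p_i+\tilde f_{\mu\nu}\tS_i^{\mu\nu}.
\end{equation}
Momentum conservation and Lorentz invariance give $\sum_{i=1}^4D_i=0$ on $T$ and $T'$, and likewise for $\tD_i$. We may thus treat the $D_i$ as numbers with zero sum. A quadratic form in them always stands for its polarization, $D_iD_j\to\frac12(D_i\tD_j+D_j\tD_i)$.

\subsection{$\hR\hR\cF\cF$ couplings}

The vertex with two RR and two NSNS fields contributes through the exchange of $e^{(kl)}$, so its off-shell form must be specified. For two field strengths $f,f'$ with momenta $p_0,p_0'$, let $\slashed f=\frac14f_{\mu\nu}\gamma^{\mu\nu}$ and define
\begin{equation}
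\begin{aligned}
K\equiv f_{\mu\nu}f'_{\rho\sigma}\,u_1K^{\mu\nu\rho\sigma}u_2={}&\tfrac12(p_1-p_2)^\mu\big(f_{\mu\rho}f'_\nu{}^\rho+f_{\nu\rho}f'_\mu{}^\rho\big)u_1\gamma^\nu u_2\\
&-u_1\big[\slashed f(\slashed p_1+\slashed p_0)\slashed f'+\slashed f'(\slashed p_1+\slashed p_0')\slashed f\big]u_2 .
\end{aligned}\label{K}
\end{equation}
This is symmetric in the two vectors and antisymmetric in the two spinors. Appendix B shows that, when $f$ and the spinors are on shell,
\begin{equation}
K=(x_1D_2-x_2D_1)\,u_1\slashed\ve'u_2\label{Kid}
\end{equation}
for any value of $p_0'^2$. At $p_0'^2=0$ this is the usual open string kinematic factor. We take
\begin{equation}
\cL_2=g(t,t')\,K^{\mu\nu\rho\sigma}_{AC}K^{\alpha\beta\gamma\delta}_{BD}\,\hR_{\mu\nu\alpha\beta}\hR_{\rho\sigma\gamma\delta}\,\cF_1^{AB}\cF_2^{CD},\label{L2}
\end{equation}
with $t=\frac12(P_1+P_0)^2$ and $t'=\frac12(P_1+P_0')^2$. The ordering of the derivatives affects only terms with three NSNS fields. The vertex of \eqref{L2} is $g(x_1,x_2)K\tilde K$. On shell this is $V-1$ times the supergravity amplitude $K\tilde K/[x_1x_2(x_1+x_2)]$, as required.

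For each of the six invariants $s=s_{kl}$, let $i,j$ be the other two RR labels and put
\begin{equation}
V_s=V(x_i,x_j),\qquad
\ell_s=\frac{(x_iD_j-x_jD_i)^2}{x_ix_j(x_i+x_j)}=\frac{D_i^2}{x_i}+\frac{D_j^2}{x_j}-\frac{(D_i+D_j)^2}{x_i+x_j}.\label{ell}
\end{equation}
Inserting $e^{(kl)}$ in \eqref{L2} gives $2(V_s-1)\ell_s\,\Theta_{ij}\inn\Theta_{kl}/s$. By \eqref{U}, the sum over the six pairs is
\begin{equation}
2\sum_{\rm ord}U\sum_{s=a,b,c,d}(V_s-1)\frac{\ell_s}{s}.\label{A1}
\end{equation}
Here $\sum_{\rm ord}$ runs over the three cyclic orderings $1234$, $1243$, $1324$, and the summand is written for the first.

\subsection{$\cF\cF\cF\cF$ and $\hR\cF\cF\cF\cF$ couplings}

Define $v(a,b)=(a+b)^2g(a,b)$ and its shifted values
\begin{equation}
v_1=v(a+x_2,b),\quad v_2=v(a+x_1,b+x_3),\quad v_3=v(a,b+x_2),\quad v_4=v(a,b).
\end{equation}
Thus $v_i$ results from $p_i\to p_i+p_0$. Let $w_{ij}(a,b,x)$ be a symmetric $3\times3$ matrix of power series that satisfies
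\begin{equation}
\sum_{j=1}^3w_{ij}\,x_j=v-v_i,\qquad i=1,2,3.\label{ward}
\end{equation}
It will be fixed in section 3. With $\partial_l=\partial/\partial x_l$, set
\begin{equation}
\begin{aligned}
w'_{ij,l}&=\int_0^1\dd\lambda\,\lambda\,(\partial_lw_{ij})(a,b,\lambda x),\\
w''_{ij,kl}&=\int_0^1\dd\lambda\,\lambda(1-\lambda)\,(\partial_k\partial_lw_{ij})(a,b,\lambda x).
\end{aligned}\label{wprime}
\end{equation}
Consider the Lagrangian $\frac12U\cO\,\cF_1\cF_2\cF_3\cF_4$, in which the contraction $U$ is applied after the operator
\begin{equation}
\begin{aligned}
\cO=v(P_1\inn P_2,P_2\inn P_3)+\Big[&w_{ij}\,\Sigma_i^{\mu\nu}\tS_j^{\rho\sigma}+w'_{ij,l}\big(\Sigma_i^{\mu\nu}P_l^\rho P_j^\sigma+P_l^\mu P_j^\nu\tS_i^{\rho\sigma}\big)\\
&+w''_{ij,kl}\,P_k^\mu P_i^\nu P_l^\rho P_j^\sigma\Big]\hR_{\mu\nu\rho\sigma}.
\end{aligned}\label{O}
\end{equation}
The labels $i,j,k,l$ are summed over $1,2,3$. In the first term the covariant derivatives on each field are totally symmetrized. We claim that the part of $\cO$ linear in the NSNS wave is
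\begin{equation}
\delta\cO=\tfrac12w_{ij}D_i\tD_j .\label{dO}
\end{equation}

The variation of the first term of \eqref{O} is the sum of a connection part and a metric part. In the latter the spinor components are treated as scalars. Take first a connection that shifts $P_i$ by $A_\mu e^{ip_0\cdot X}$. For a pure gauge, $A=p_0$, the variation is $\delta_Av=v_i-v$. By \eqref{ward}, the combination $\delta_Av+\sum_jw_{ij}A\inn p_j$ is then gauge invariant. This is true off shell, because \eqref{ward} is an identity in five independent variables.

At each order in $\alpha'$ this combination is a differential expression in $A$, so we may evaluate it at $X=0$ in the radial gauge. There symmetrized covariant derivatives reduce to ordinary ones, so $\delta_Av=0$, and the potential is
\[
\int_0^1\dd\lambda\,\lambda\;iX^\nu(p_{0\nu}A_\mu-p_{0\mu}A_\nu)\,e^{i\lambda p_0\cdot X}.
\]
The factor $iX^\nu$ differentiates $w_{ij}$ with respect to the momentum of the potential. Hence, in any gauge,
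\begin{equation}
\delta_Av+\sum_jw_{ij}A\inn p_j=\sum_{j,l}w'_{ij,l}\,(x_l\,A\inn p_j-x_j\,A\inn p_l).\label{dA}
\end{equation}

The metric part is treated in the same way. For $\delta G_{\mu\nu}=p_{0\mu}\xi_\nu+p_{0\nu}\xi_\mu$, covariance gives $\delta_Gv=\sum_i\xi\inn p_i(v-v_i)$. So $\delta_Gv-\frac12w_{ij}\,\delta G_{\mu\nu}p_i^\mu p_j^\nu$ is invariant by \eqref{ward}. In Riemann normal coordinates $\delta_Gv$ vanishes at the origin, and $\delta G_{\mu\nu}$ is the symmetric part of
\[
\int_0^1\dd\lambda\,\lambda(1-\lambda)\,(iX^\rho)(iX^\sigma)f_{\rho\mu}\tilde f_{\sigma\nu}\,e^{i\lambda p_0\cdot X}.
\]
Writing $f(p,p')=f_{\mu\nu}p^\mu p'^\nu$, we obtain
\begin{equation}
\delta_Gv-\tfrac12w_{ij}(\ve\inn p_i)(\tve\inn p_j)=-\tfrac12w''_{ij,kl}\,f(p_k,p_i)\,\tilde f(p_l,p_j).\label{dG}
\end{equation}

In the frames of appendix A the connection is $A_\mu=-\frac12(\tve_\mu\,f\inn\Sigma_i+\ve_\mu\,\tilde f\inn\tS_i)$. Since $\hR=\frac12f\tilde f$, the $w'$ and $w''$ terms in \eqref{O} cancel the right-hand sides of \eqref{dA} and \eqref{dG}. The $w$ term supplies the remaining part $\frac12w_{ij}(f\inn\Sigma_i)(\tilde f\inn\tS_j)$ of \eqref{dO}, which proves the claim.

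We now add the insertions of $\cF^{(0i)}$ in the quartic term. The contribution of this Lagrangian to the five-point amplitude is
\begin{equation}
\frac14\sum_{S_4}U\bigg[\sum_{i=1}^4v_i\frac{D_i^2}{x_i}+w_{ij}D_iD_j\bigg],\label{A2}
\end{equation}
where $S_4$ permutes the RR states. Its four-point amplitude is $4\sum_{\rm ord}Uv$.

\subsection{$H\cF\cF\cF\cF$ couplings}

One more structure is needed, in which $H$ may appear without a derivative:
\begin{equation}
\cH=-2iP_1^\mu P_2^\nu P_3^\rho H_{\mu\nu\rho}+\epsilon_{ijk}\Big[P_j^\mu P_k^\nu\tS_i^{\rho\sigma}-\Sigma_i^{\mu\nu}P_j^\rho P_k^\sigma+2x_k\Sigma_i^{\mu\nu}\tS_j^{\rho\sigma}\Big]\hR_{\mu\nu\rho\sigma}.\label{H}
\end{equation}
On the waves \eqref{waves}, its four terms are the four terms in the expansion of $\epsilon_{ijk}D_i\tD_jx_k$. This determinant changes sign under every transposition of the four RR labels, because $D$, $\tD$ and $x$ have zero sum. The same is true of $W$. For any $S_4$-symmetric power series $I$, the Lagrangian $-\frac1{24}WI\cH\,\cF_1\cF_2\cF_3\cF_4$ therefore contributes
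\begin{equation}
-W\,I\,\epsilon_{ijk}D_i\tD_jx_k.\label{A3}
\end{equation}

Collecting the three types of couplings, we have
\begin{equation}
\boxed{\;S\supset\frac1{2\kappa^2}\int\dd^{10}X\sqrt{-G}\,e^{-2\phi}\Big[\cL_2+\Big(\tfrac12U\cO-\tfrac1{24}W I\cH\Big)\cF_1\cF_2\cF_3\cF_4\Big]\;}\label{action}
\end{equation}
where all $\cF_i$ are set equal to $\cF$ after the operators have acted. The correction to the five-point amplitude is the sum of \eqref{A1}, \eqref{A2} and \eqref{A3}. The vertex with four NSNS fields cannot contribute, since the external states supply at most three NSNS legs.

\section{Consistency with string amplitudes}

In this section we find $w_{ij}$ and $I$ such that \eqref{action} reproduces the sphere amplitude exactly. This determines the couplings up to field redefinitions, total derivatives and terms with more fields.

We take the RR vertex operators in the $(-\frac12,-\frac12)$ picture at $(z_1,z_2,z_3,z_4)=(0,z,1,\infty)$. Apart from the Koba--Nielsen factor, their holomorphic correlator is $T/z+T'/(z-1)$ \cite{FMS}. With $\dd^2z=\dd{\rm Re}z\,\dd{\rm Im}z$, the complex beta integral reads
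\begin{multline}
\int\frac{\dd^2z}{\pi}|z|^{2s}|1-z|^{2t}\Big(\frac Tz+\frac{T'}{z-1}\Big)\Big(\frac{\tilde T}{\bar z}+\frac{\tilde T'}{\bar z-1}\Big)\\
=V(s,t)\Big[\frac{T\tilde T}s+\frac{T'\tilde T'}t-\frac{(T+T')(\tilde T+\tilde T')}{s+t}\Big].\label{beta}
\end{multline}
The four-RR amplitude is thus
\begin{equation}
\cA_4=4V(a,b)\Big[\frac{\Theta_{12}\inn\Theta_{34}}{s_{12}}+\frac{\Theta_{23}\inn\Theta_{14}}{s_{23}}+\frac{\Theta_{13}\inn\Theta_{24}}{s_{13}}\Big].\label{A4}
\end{equation}
It is normalized so that $V=1$ gives the exchange of $e^{(kl)}$ through the supergravity coupling $e^{\mu\nu}\Theta_{\mu\nu}$. The remainder is $4\sum_{\rm ord}Uv$, in agreement with section 2.2. The chirality of the spin fields is the sign in the duality relation, so the agreement includes the P-odd terms, whose comparison was left open in \cite{BG}.

Now insert the NSNS vertex operator in the $(0,0)$ picture at $z_0$. Its holomorphic prefactor is a combination of the translation current $\ve\inn\partial X$ and the Lorentz current $f_{\mu\nu}\psi^\mu\psi^\nu$. It has a simple pole at each RR operator, with residue $D_iu_i=\frac12(\slashed p_0+\slashed p_i)\slashed\ve u_i$, and no other singularity. With $\alpha_i=1/(z_0-z_i)$, the amplitude is therefore
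\begin{equation}
\cA_5=2\int\dd\mu\sum_{i,j=1}^3D_i\tD_j\,\alpha_i\bar\alpha_j\Big(\frac Tz+\frac{T'}{z-1}\Big)\Big(\frac{\tilde T}{\bar z}+\frac{\tilde T'}{\bar z-1}\Big),\label{A5}
\end{equation}
where
\[
\dd\mu=\frac{\dd^2z_0\,\dd^2z}{\pi^2}\,|z|^{2a}|1-z|^{2b}\prod_{i=1}^3|z_0-z_i|^{2x_i}.
\]
The integrals are defined by analytic continuation. The factor $2$ makes the pole in $x_i$ equal to $D_i\tD_i\cA_4/2x_i$, as \eqref{second} requires.

The measure is invariant under complex conjugation of $z_0$ and $z$. So \eqref{A5} splits into a part symmetric under both $D\leftrightarrow\tD$ and $T\leftrightarrow\tilde T$, and a part antisymmetric under both.

\subsection{The symmetric part}

Using
\[
2\,{\rm Re}\frac1{z(\bar z-1)}=\frac1{|z|^2}+\frac1{|1-z|^2}-\frac1{|z(1-z)|^2},
\]
we can write the symmetric part as $2\sum_{\rm ord}UQ$, with
\begin{equation}
Q=\int\dd\mu\,\frac{|D_1\alpha_1+D_2\alpha_2+D_3\alpha_3|^2}{|z(1-z)|^2}.\label{Q}
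\end{equation}
Here the $D_i$ are treated as real. By M\"obius invariance, $Q$ has the eight symmetries of the square $1234$. Its polarization vanishes for $\tD_j=x_j$, because the integrand is then a total $\bar z_0$-derivative.

The integrand of $Q$ has logarithmic singularities on the compactified moduli space, whose boundary divisors cross normally. Near the divisor $y=0$ on which $z_i=z_j$, the Koba--Nielsen factor is $|y|^{2s_{ij}}$ times a smooth function. Moreover, the distribution $|y|^{2s-2}/\pi$ equals $\delta^2(y)/s$ plus a term holomorphic at $s=0$. It follows that near the origin $Q$ has only simple poles on the hyperplanes $s_{ij}=0$, and that each residue is an integral of the form \eqref{beta} over the divisor (see also \cite{BD}).

There is no pole in $m$ or $n$, and the other residues are
\begin{equation}
\mathop{\rm Res}_{s=0}Q=V_s\ell_s\quad(s=a,b,c,d),\qquad
\mathop{\rm Res}_{x_4=0}Q=D_4^2\Big(\frac1a+\frac1b+v_4\Big),
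\end{equation}
together with the images of the last one under the symmetries of the square. Consider then
\begin{equation}
E=Q-\sum_{s=a,b,c,d}V_s\frac{\ell_s}s.\label{E}
\end{equation}
The subtraction creates no pole at $x_i+x_j=0$. Indeed $V_s-1$ vanishes there, and the poles in $\ell_a/a+\ell_c/c$ cancel because $x_1+x_2=c-a$. The same holds for $b,d$. The subtraction removes the poles in $a,b,c,d$, and since $V(x,0)=1$ it leaves the residue $v_iD_i^2$ at $x_i=0$. Therefore the matrix $w_{ij}$ defined by
\begin{equation}
\boxed{\;\sum_{i,j=1}^3w_{ij}D_iD_j=Q-\sum_{s=a,b,c,d}V_s\frac{\ell_s}s-\sum_{i=1}^4v_i\frac{D_i^2}{x_i}\;}\label{wdef}
\end{equation}
with $D_4=-D_1-D_2-D_3$, is holomorphic at the origin. Polarizing \eqref{wdef} and setting $\tD_j=x_j$ annihilates $Q$ and $\ell_s$, and yields \eqref{ward}. So $w_{ij}$ is an admissible form factor in \eqref{O}.

With this choice the bracket in \eqref{A2} is $E$, which has the symmetries of the square. The sum of \eqref{A1} and \eqref{A2} is then
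\begin{equation}
2\sum_{\rm ord}U\,(Q-Q_0),\qquad Q_0=\sum_{s=a,b,c,d}\frac{\ell_s}s.
\end{equation}
By \eqref{wdef}, $Q_0$ is the entire term of degree $-2$ in $Q$, which is the supergravity limit. Thus \eqref{action} reproduces the symmetric part to all orders.

\subsection{The antisymmetric part}

This part of \eqref{A5} is
\begin{equation}
-2W\,D_i\tD_j\int\dd\mu\;{\rm Im}(\alpha_i\bar\alpha_j)\,\frac{{\rm Im}\,z}{|z(1-z)|^2}.\label{anti}
\end{equation}
With $r_i=|z_0-z_i|$, one has ${\rm Im}(\alpha_i\bar\alpha_j)\,\dd^2z_0=\dd\log r_i\wedge\dd\log r_j$. Regard the $z_0$-plane as the boundary of a half-space with height $y>0$, and extend the $r_i$ as Euclidean distances. Then
\[
\dd\log r_1\wedge\dd\log r_2\wedge\dd\log r_3=-\frac{y\,{\rm Im}\,z}{r_1^2r_2^2r_3^2}\,\dd^2z_0\wedge\dd y .
\]
For small $x_i$, the hemispheres at infinity and around the $z_i$ do not contribute to Stokes' theorem. We find
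\begin{equation}
\int\dd^2z_0\prod_lr_l^{2x_l}\,{\rm Im}(\alpha_i\bar\alpha_j)=2\epsilon_{ijk}x_k\,{\rm Im}\,z\int_{y>0}\dd^2z_0\,y\,\dd y\prod_lr_l^{2x_l-2}.
\end{equation}

Now $2\pi y\,\dd y\,\dd^2z_0$ is the measure $\dd^4X_0$ on $\mathbb R^4$ for functions invariant under rotations about a plane. Similarly, $2\pi({\rm Im}\,z)^2\dd^2z$ on the whole $z$-plane is the measure $\dd^4X_2$ for functions invariant under rotations about a line. Hence \eqref{anti} takes exactly the form \eqref{A3}, with
\begin{equation}
\boxed{\;I=\int\frac{\dd^4X_0\,\dd^4X_2}{\pi^4}\prod_{0\le i<j\le3}|X_i-X_j|^{2s_{ij}-2},\qquad|X_1-X_3|=1.\;}\label{kite}
\end{equation}
This is the massless two-loop kite integral with indices $1-s_{ij}$. It converges and is holomorphic near $s_{ij}=0$. The passage between complex and four-dimensional integrals is familiar from the theory of graphical functions \cite{Sch}.

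Since $\sum_{j\neq i}(1-s_{ij})=4$ for each $i=0,\ldots,4$, \eqref{kite} is a conformally invariant integral over five points, in the gauge $X_4=\infty$. It is therefore symmetric in all five labels, and in particular has the symmetry assumed in section 2.3. This completes the proof that \eqref{action}, with \eqref{wdef} and \eqref{kite}, reproduces the sphere amplitude to all orders in $\alpha'$.

\section{Couplings at orders $\alpha'^3$ and $\alpha'^5$}

At order $\alpha'^N$, the form factors $w_{ij}$ and $I$ are polynomials of degree $N-2$ and $N-3$. For any $N$ they follow from the known expansions of sphere integrals \cite{SS,BD} and of the kite integral \cite{BW}. Here we obtain them directly for $N\le5$.

\subsection{The form factor $w_{ij}$}

At $m=0$, fix $z_0,z_2,z_4$ and integrate over $z_1,z_3$. The Koba--Nielsen factor splits into two. The holomorphic two-form in $Q$ has no pole at $z_1=z_3$, so it is a sum of products of logarithmic one-forms in $z_1$ and $z_3$. Expanding in the differences $\alpha_i-\alpha_{i+1}$ gives integrals that each converge on an open subset of the hyperplane $m=0$. Applying \eqref{beta} twice, we conclude that
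\begin{equation}
Q\big|_{m=0}=V(a,d)\,V(b,c)\,Q_0.\label{fact}
\end{equation}

On this hyperplane $x_1=-a-d$ and $x_2=c+d$. By \eqref{V}, \eqref{E} and \eqref{fact}, the coefficient of $2\zeta(N)\ell_c$ in $E$, for $N=3,5$, is
\begin{equation}
\frac1{Nc}\Big[(b+c)^N-b^N+(c+d)^N-d^N+(a-c)^N-a^N-c^N\Big].\label{coef}
\end{equation}
Define
\begin{equation}
\begin{aligned}
\sigma_k&=a^k+c^k-(-b)^k-(-d)^k,\\
M_k&=a^k\ell_a+c^k\ell_c-(-b)^k\ell_b-(-d)^k\ell_d.
\end{aligned}
\end{equation}
Equations \eqref{kin} and \eqref{ell} imply $\sigma_1=-m-n$, $M_0=0$ and $M_1=-m\ell_m-n\ell_n$. The expression \eqref{coef} equals $c\sigma_1-\sigma_2$ for $N=3$, and $c^3\sigma_1-2c^2\sigma_2+2c\sigma_3-\sigma_4$ for $N=5$. The coefficients of $\ell_a,\ell_b,\ell_d$ follow by symmetry. Through degree three we get
\begin{equation}
E\big|_{m=0}=2\zeta(3)\,\sigma_1M_1+2\zeta(5)\,(\sigma_1M_3-2\sigma_2M_2+2\sigma_3M_1).\label{Em}
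\end{equation}
The right-hand side has the symmetries of the square, so the same formula holds at $n=0$.

These two restrictions and the residues at $x_i=0$ determine $E$ through degree three. To see this, let $\Delta_{ij}D_iD_j$ be the difference of two gauge-invariant solutions. It is polynomial and divisible by $mn$, so $\Delta_{ij}=mn(C_{ij}+C_{ijk}x_k)$ with $C_{ij}$ and $C_{ijk}$ independent of $x$. Gauge invariance, $\Delta_{ij}x_j=0$, forces $C_{ij}=0$ and makes $C_{ijk}$ antisymmetric in $jk$. As $C_{ijk}$ is also symmetric in $ij$, it vanishes.

It is therefore enough to exhibit one solution. It is $E=2\zeta(3)E_3+2\zeta(5)E_5+\cdots$, where
\begin{equation}
\begin{aligned}
E_3={}&\sigma_1M_1-mn(\ell_m+\ell_n)=m^2\ell_m+n^2\ell_n,\\
E_5={}&\sigma_1M_3-2\sigma_2M_2+2\sigma_3M_1-mnZ,\\
Z={}&\big[3(a^2+b^2+c^2+d^2)-4(ac+bd)-(m-n)^2\big](\ell_m+\ell_n)\\
&+\tfrac12E_3-\tfrac32(a^2\ell_a+b^2\ell_b+c^2\ell_c+d^2\ell_d).
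\end{aligned}\label{E35}
\end{equation}
These expressions are gauge invariant, have the symmetries of the square and satisfy \eqref{Em}. They have no pole at $a=c$, because the coefficients of $\ell_a$ and $\ell_c$ agree there. The same holds at $b=d$ and $m=n$.

It remains to check the residue at $x_4=0$, where $m=-a-b$ and $n=-c-d$. Only $\ell_a,\ell_b,\ell_m$ have this pole, each with residue $D_4^2$. Omitting that factor, the residue of $E_3$ is $(a+b)^2$, and that of $Z$ is
\begin{equation}
Y=a^2-ab+b^2+2(c^2-cd+d^2)-2(a-b)(c-d).
\end{equation}
The first three terms of $E_5$ have residue $(a+b)^2(a^2+ab+b^2)+(a+b)(c+d)Y$. The terms in $Y$ cancel, and the total is $v$ to this order. This proves \eqref{E35}, and shows that $w_{ij}$ has no term at order $\alpha'^2$ or $\alpha'^4$.

To read off $w_{ij}$, write $E=\sum\rho_s\ell_s$ with the sum over all six invariants, and let $\tau=(\rho_a+\rho_b+\rho_m-v)/x_4$. Then \eqref{ell} and \eqref{wdef} give
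\[
w_{12}=\tau-\frac{\rho_c-\rho_a}{c-a},\qquad w_{23}=\tau-\frac{\rho_d-\rho_b}{d-b},\qquad w_{13}=\tau-\frac{\rho_n-\rho_m}{n-m}.
\]
The diagonal entries follow from \eqref{ward}, in which the division by $x_i$ is exact.

At order $\alpha'^3$, in units of $2\zeta(3)$, the result is
\[
w_{11}=w_{13}=w_{33}=x_2,\qquad w_{22}=x_1+x_3,\qquad w_{12}=w_{23}=x_4-2a-2b.
\]
If a subscript $+$ denotes the sum over the labels $1$ and $3$, the operator \eqref{O} becomes
\begin{equation}
\begin{aligned}
\frac{\cO}{2\zeta(3)}=(P_2\inn P_+)^2+\Big[&x_2\Sigma_+^{\mu\nu}\tS_+^{\rho\sigma}+x_+\Sigma_2^{\mu\nu}\tS_2^{\rho\sigma}\\
&-(2P_2\inn P_++x_2+x_+)(\Sigma_2^{\mu\nu}\tS_+^{\rho\sigma}+\Sigma_+^{\mu\nu}\tS_2^{\rho\sigma})\\
&+(\Sigma_+-\Sigma_2)^{\mu\nu}P_2^\rho P_+^\sigma+P_2^\mu P_+^\nu(\tS_+-\tS_2)^{\rho\sigma}\Big]\hR_{\mu\nu\rho\sigma}.
\end{aligned}
\end{equation}

At order $\alpha'^5$, in units of $2\zeta(5)$, the identity $mn=(a+b)(c+d)-x_2x_4$ gives $\tau=x_2Y+mn(a+b+4x_2-\frac12x_4)$. The twelve-derivative couplings are then fixed by $v=(a+b)^2(a^2+ab+b^2)$ and
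\begin{equation}
\begin{aligned}
w_{13}={}&x_2\big(Y+\tfrac72mn\big),\\
w_{12}={}&w_{13}-a^3-c^3-2(b^3+d^3)-2(a+c)(b^2+d^2)\\
&-(b+d)(a^2+ac+c^2)+\tfrac12mn(b+d-2a-2c),\\
w_{23}={}&w_{12}\big|_{a\leftrightarrow b,\;c\leftrightarrow d}\,.
\end{aligned}\label{w5}
\end{equation}

\subsection{The form factor $I$}

The $s_{ij}$ span an irreducible five-dimensional representation of $S_5$. It has no linear invariant and one quadratic invariant, so one family of kinematic points fixes $I$ through degree two. Take $a=b=x_1=x_3=0$ and $x_2=\lambda$, for which $\sum_{i<j}s_{ij}^2=6\lambda^2$. Only the central line of the kite then has an index different from one, and Kazakov's formula \cite{Kaz} gives
\[
I=8\sum_{k\ge1}\frac{(-1)^{k+1}k}{(k^2-\lambda^2)^2}=6\zeta(3)+15\zeta(5)\lambda^2+\cdots.
\]
Consequently
\begin{equation}
I=6\zeta(3)+\tfrac52\zeta(5)\sum_{0\le i<j\le4}s_{ij}^2+\cdots.\label{Iexp}
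\end{equation}

\subsection{Consistency checks}

We first check the normalization. For four axions, \eqref{Theta} gives $4\Theta_{12}\inn\Theta_{34}=\frac12(3s_{12}^2+s_{13}^2+s_{23}^2)$. The order $\alpha'^3$ term of \eqref{A4} is then $\zeta(3)(s_{12}^4+s_{13}^4+s_{23}^4)$. It corresponds to the term
\[
\frac{\alpha'^3\zeta(3)}{2^7\kappa^2}\int\dd^{10}X\sqrt{-G}\,e^{2\phi}\,(\partial_\mu F_\nu\,\partial^\mu F^\nu)^2,
\]
which agrees in sign and magnitude with \cite{BG}.

The second check relates $w_{ij}$ and $I$, which were evaluated independently. The argument for \eqref{fact} applies to the whole of \eqref{A5} whenever neither chiral form has a pole at $z_1=z_3$. This is the case for
\[
(T,T')=(1,-1),\quad D=(1,-1,0,0),\qquad(\tilde T,\tilde T')=(1,1),\quad\tD=(1,0,-1,0).
\]
Evaluate each homogeneous term at $(a,b,c,d,m,n)=(1,2,3,-2,0,-4)$. Factorization predicts $\frac12\cA_5=\frac1{12}V(a,d)V(b,c)$, in which the coefficients of $2\zeta(3)$ and $2\zeta(5)$ are $\frac83$ and $48$. The contributions of \eqref{A1}, \eqref{A2} and \eqref{A3} to these coefficients are
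\[
-\tfrac43-5+9=\tfrac83,\qquad -4-\tfrac{421}2+\tfrac{525}2=48 .
\]

\appendix

\section{Second-order solutions}

Substitute $\theta^\mu\wedge{}=\frac12(\Gamma^\mu+\tilde\Gamma^\mu)$ in $(\dd-H\wedge)F=0$. The terms odd and even in $\Gamma^\mu$ have opposite chirality and vanish separately. The odd terms give
\begin{equation}
\Big[\gamma^\mu(\nabla_\mu-\partial_\mu\phi)+\tfrac1{12}H_{\mu\nu\rho}\gamma^{\mu\nu\rho}\Big]\cF=0,\label{dirac}
\end{equation}
where the gamma matrices act on the left index.

Both \eqref{dirac} and the four-RR terms in \eqref{action} are covariant under independent local Lorentz transformations of the two spinor indices. Following \cite{CSW}, we use two frames: $\partial_\mu-\frac12e_\mu{}^\nu\partial_\nu$ for the left index and $\partial_\mu-\frac12e^\nu{}_\mu\partial_\nu$ for the right. For the wave \eqref{waves},
\begin{equation}
\omega^-_{\lambda\mu\nu}=-\tfrac i2\,\tve_\lambda f_{\mu\nu},\qquad\omega^+_{\lambda\mu\nu}=-\tfrac i2\,\ve_\lambda\tilde f_{\mu\nu}.
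\end{equation}
The part of \eqref{dirac} bilinear in the waves $0$ and $i$ is
\[
(\slashed p_0+\slashed p_i)\cF^{(0i)}=\Big[\tfrac12\slashed\ve\tD_i+\tfrac14\slashed{\tve}\slashed p_0\slashed\ve+\tfrac14(\ve\inn\tve)\slashed p_0-\tfrac14\gamma^{\mu\nu\rho}\tve_\mu p_{0\nu}\ve_\rho\Big]u_i\otimes\tilde u_i .
\]
The last three terms come from $\omega^-$, the dilaton and $H$, and they cancel by transversality. Multiplying by $\slashed p_0+\slashed p_i$ gives the first equation in \eqref{second}.

For transverse $e_{\mu\nu}$ and $\phi=\frac14e^\mu{}_\mu$, the linearized dilaton equation holds identically, and \eqref{eom} becomes $-\frac12\Box e_{\mu\nu}=\Theta_{\mu\nu}$. Two RR waves produce the source $2(u_k\gamma_\mu u_l)(\tilde u_k\gamma_\nu\tilde u_l)$, which is transverse by the Dirac equation. This gives the second equation in \eqref{second}.

\section{The off-shell kinematic factor}

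We prove \eqref{Kid} for $p_0'\inn\ve'=0$, which is the case needed for $e^{(kl)}$. Write $\langle\,\cdots\rangle=u_1\cdots u_2$, $j^\mu=\langle\gamma^\mu\rangle$ and $p=p_0+p_1=-p_0'-p_2$. The on-shell conditions give
\[
\slashed f'u_2=-(\tfrac12\slashed p\slashed\ve'+\ve'\inn p_2)u_2,\qquad u_1\slashed f\slashed p=u_1\gamma^\mu f_{\mu\nu}p_1^\nu,\qquad p^2=2x_1 .
\]
These imply the first line below. The second follows by transposition and $1\leftrightarrow2$, and the third from the definition of $D_i$:
\begin{align*}
\langle\slashed f(\slashed p_1+\slashed p_0)\slashed f'\rangle&=-x_1\langle\slashed f\slashed\ve'\rangle-(\ve'\inn p_2)f(j,p_1),\\
\langle\slashed f'(\slashed p_1+\slashed p_0')\slashed f\rangle&=-x_2\langle\slashed\ve'\slashed f\rangle+(\ve'\inn p_1)f(j,p_2),\\
(x_1D_2-x_2D_1)\langle\slashed\ve'\rangle&=f(p_1,p_2)\,j\inn\ve'+x_1\langle\slashed\ve'\slashed f\rangle+x_2\langle\slashed f\slashed\ve'\rangle .
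\end{align*}
Let $r=p_1-p_2$, and note that $r$ and $j$ are orthogonal to $p_0+p_0'$. Using $\langle[\slashed f,\slashed\ve']\rangle=f(j,\ve')$ and $f_{\mu\nu}p_0^\nu=0$, the sum of the three lines is
\[
-\tfrac12(j\inn\ve')f(r,p_0')+(r\inn p_0')f(j,\ve')-\tfrac12(r\inn\ve')f(j,p_0')+\tfrac12(p_0\inn\ve')f(j,r).
\]
The Bianchi identity gives $(p_0\inn\ve')f(j,r)=(j\inn p_0')f(r,\ve')-(r\inn p_0')f(j,\ve')$. The sum therefore equals $\frac12(r^\mu j^\nu+j^\mu r^\nu)f_{\mu\rho}f'_\nu{}^\rho$, which is the first term of \eqref{K}. This proves \eqref{Kid}.

\end{document}
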